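\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{A direct construction of morphisms determined by objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\fp}{\operatorname{\mathsf{fp}}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Image}{\operatorname{Im}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\def\A{{\mathsf A}}
\def\B{{\mathsf B}}
\def\C{{\mathsf C}}
\def\E{{\mathsf E}}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}

\begin{document}

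\begin{abstract}
We give a short proof of Krause's existence theorem for right minimal
morphisms determined by finitely presented objects. It uses neither
flat covers nor precovers. The key step is a cardinality bound obtained
from characters of abelian groups. The same argument proves that flat
covers exist.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander showed that a morphism ending at a given module can be
prescribed by the maps from a finitely presented module that factor
through it \cite{Au1978}. Krause extended this to any set of finitely
presented objects in any locally finitely presented additive category
\cite[Theorem~1.1]{Kr2014}. His proof is a reduction to the flat cover
theorem of Bican, El Bashir, and Enochs \cite{BEE2001}, in its version
for functor categories. He also gives an elementary proof, but only for
module categories.

This note contains an elementary proof of the general case, which is
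stated as Theorem~\ref{th:main}. That theorem implies the existence of
flat covers over every ring (Example~\ref{ex:converse}), so a proof of
it has to be compared with the proofs of the flat cover theorem. Those
known to me have two stages. First one constructs a precover, using
either the small object argument of Eklof and Trlifaj \cite{ET2001} or
the theorem of Bican and El Bashir on pure submodules
\cite[Theorem~5]{BEE2001}. Then one makes the precover minimal by chain
arguments due to Enochs \cite{En1981}.

We dispense with the first stage. The chain arguments can be run without
a precover, once there is a bound on the size of the objects which admit
only injective outgoing morphisms. Such a bound is the new ingredient
(Lemma~\ref{le:bound}). It holds because the non-zero elements of these
objects are covered by a bounded number of cosets, none of which
contains zero.

The first section gives the proof. It quotes only the standard
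description of a locally finitely presented category by flat functors.
The second section deduces the flat cover theorem and discusses earlier
work.

\section{Morphisms determined by objects}

\subsection*{The main theorem}

Let $\A$ be an additive category with filtered colimits. An object $C$
is \emph{finitely presented} if $\Hom_\A(C,-)$ commutes with them, and
$\fp\A$ denotes the full subcategory of these objects. One calls $\A$
\emph{locally finitely presented} if $\fp\A$ is essentially small and
all objects are filtered colimits of finitely presented ones
\cite{CB1994}. Kernels, cokernels, and infinite products need not exist.

For a set $\C$ of objects, regarded as a full subcategory, a
\emph{$\C$-module} is an additive functor $\C^\op\to\Ab$. We write
$\Hom_\A(\C,X)$ for the restriction of $\Hom_\A(-,X)$ to $\C$.

\begin{theorem}[{Krause \cite[Theorem~1.1]{Kr2014}}]\label{th:main}
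Let $Y$ be an object of a locally finitely presented additive category
$\A$, let $\C$ be a set of finitely presented objects, and let $H$ be a
$\C$-submodule of $\Hom_\A(\C,Y)$. Then there is a morphism
$\alpha\colon X\to Y$ in $\A$ with the following properties.
\begin{enumerate}
\item We have $\Image\Hom_\A(\C,\alpha)=H$, and each
  $\alpha'\colon X'\to Y$ satisfying
  $\Image\Hom_\A(\C,\alpha')\subseteq H$ factors through $\alpha$.
\item The morphism $\alpha$ is \emph{right minimal}: each
  $\phi\colon X\to X$ with $\alpha\phi=\alpha$ is invertible.
\end{enumerate}
These properties determine $\alpha$ up to an isomorphism over $Y$.
\end{theorem}

The proof occupies the rest of this section.

\subsection*{Flat modules and pure submodules}

Choose a small full subcategory $\B\subseteq\fp\A$ which contains $\C$
and meets every isomorphism class. In this section \emph{module} means
$\B$-module. An \emph{element} of a module $X$ is an element of one of
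the groups $X(B)$, and $|X|$ is the cardinality of their disjoint union.
For $x\in X(B)$ and $r\colon B'\to B$ we write $xr=X(r)(x)$. Fix an
infinite cardinal $\kappa$ such that $\B$ has at most $\kappa$
morphisms.

A module $X$ is \emph{flat} if, whenever $xr=0$ in $X$, there are an
element $y$ of $X$ and a morphism $s$ in $\B$ with $x=ys$ and $sr=0$.
This says that the category of elements of $X$ is filtered, or
equivalently that $X$ is a filtered colimit of representable functors.
The condition is clearly preserved by direct sums and filtered colimits,
which are computed pointwise.

\begin{theorem}[{Crawley-Boevey \cite[\S1.4]{CB1994}}]\label{th:CB}
The functor $X\mapsto\Hom_\A(\B,X)$ is an equivalence from $\A$ to the
category of flat modules.\qed
\end{theorem}

We treat this equivalence as an identification. Thus
$X(B)=\Hom_\A(B,X)$ for $X\in\A$ and $B\in\B$.

A submodule $U\subseteq X$ is \emph{pure} if, whenever $x\in X$ and
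$xr\in U$, there is $u\in U$ with $xr=ur$. We need two standard facts.

\begin{lemma}\label{le:pure}
Let $X$ be a module.
\begin{enumerate}
\item Each element of $X$ lies in a pure submodule $U$ with
  $|U|\le\kappa$.
\item If $X$ is flat and $U\subseteq X$ is pure, then $X/U$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U_0$ be generated by the given element. Let $U_{n+1}$ be
generated by $U_n$ and one solution $x$ of each equation $xr=u$, with
$u\in U_n$, that is solvable in $X$. Then $|U_n|\le\kappa$ for all $n$,
and $U=\bigcup_{n\ge 0}U_n$ is pure.

(2) Suppose $xr\in U$. Then $(x-u)r=0$ for some $u\in U$, and so
$x-u=ys$ with $sr=0$. Thus $x=ys$ modulo $U$.
\end{proof}

\subsection*{Tight objects}

Let $\E$ be the following category. An object is a flat module $X$
together with a morphism $\alpha_X\colon X\to Y$ that maps $X(C)$ into
$H(C)$ for all $C\in\C$. A morphism is a map of modules
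$\phi\colon X\to X'$ with $\alpha_{X'}\phi=\alpha_X$.

The category $\E$ contains $0$. It is closed under direct sums and
colimits of chains, each equipped with the induced map to $Y$. By
Lemma~\ref{le:pure}(2), it also contains $X/N$ whenever $X\in\E$ and
$N\subseteq\Ker\alpha_X$ is pure in $X$.

Call $X\in\E$ \emph{tight} if every morphism $X\to X'$ in $\E$ is
injective on elements.

\begin{lemma}\label{le:tight}
Every object of $\E$ admits a morphism to a tight object.
\end{lemma}

\begin{proof}
Given $X\in\E$, list its elements as $(x_i)_{i<\tau}$ for an ordinal
$\tau$. Define a chain $(X_i)_{i\le\tau}$ in $\E$, starting with $X_0=X$
and taking colimits at limit ordinals. Let $X_i\to X_{i+1}$ be a
morphism in $\E$ that kills the image of $x_i$ if there is one, and the
identity otherwise. Put $X^+=X_\tau$. If $x_i$ is killed by a composite
$X\to X^+\to X'$ in $\E$, then the first case occurred at step $i$, so
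$x_i$ is already killed by $X\to X^+$.

Now let $Z$ be the colimit of the sequence
$X\to X^+\to X^{++}\to\cdots$. Suppose that a morphism $Z\to X'$ in $\E$
kills $z\in Z$. The element $z$ comes from some term of the sequence,
and by the previous paragraph it vanishes in the next term. Thus $z=0$,
and $Z$ is tight.
\end{proof}

\subsection*{A bound for tight objects}

Tightness can be used on a pure submodule, as follows.

\begin{lemma}\label{le:local}
Let $X$ be tight and $U\subseteq X$ a pure submodule. Then every
morphism $\phi\colon U\to X$ with $\alpha_X\phi=\alpha_X|_U$ is
injective.
\end{lemma}

\begin{proof}
The submodule $N=\{(u,-\phi(u))\mid u\in U\}$ of $X\oplus X$ lies in the
kernel of $\alpha_{X\oplus X}$. It is pure: if $(x,x')r=(u,-\phi(u))$,
then $u=vr$ for some $v\in U$, and so $(x,x')r=(v,-\phi(v))r$. Hence
\[X\lto (X\oplus X)/N,\quad x\mapsto (x,0)+N\]
is a morphism in $\E$ and therefore injective. It kills $\Ker\phi$.
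\end{proof}

The next lemma is the key step.

\begin{lemma}\label{le:bound}
There is an infinite cardinal $\mu$ such that $|X|\le\mu$ for every
tight object $X$.
\end{lemma}

\begin{proof}
Since $\B$ is small, it suffices to bound $|X(B)|$ for a fixed $B\in\B$.
Consider triples $t=(U,u,\beta)$ consisting of a module $U$ with
$|U|\le\kappa$, an element $u\in U(B)$, and a morphism
$\beta\colon U\to Y$. Their isomorphism classes form a set $T$, which
does not depend on $X$. For $t\in T$ put
\[S_t=\{\phi(u)\mid \phi\colon U\to X,\ \alpha_X\phi=\beta\}
\subseteq X(B).\]
This set is either empty or a coset of the subgroup
\[G_t=\{\psi(u)\mid \psi\colon U\to X,\ \alpha_X\psi=0\}.\]
If $S_t$ is a coset not containing $0$, then it is a non-zero element of
$X(B)/G_t$. As $\bbQ/\bbZ$ cogenerates $\Ab$, we can then choose a
homomorphism $\chi_t\colon X(B)\to\bbQ/\bbZ$ with a constant non-zero
value on $S_t$. For all other $t$ put $\chi_t=0$.

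Let $0\neq x\in X(B)$. By Lemma~\ref{le:pure}(1), it lies in a pure
submodule $U$ with $|U|\le\kappa$. Take $t=(U,x,\alpha_X|_U)$. The
inclusion $U\to X$ shows that $x\in S_t$, and Lemma~\ref{le:local} shows
that $0\notin S_t$. Thus $\chi_t(x)\neq 0$. So the homomorphism
\[(\chi_t)_{t\in T}\colon X(B)\lto(\bbQ/\bbZ)^T\]
is injective.
\end{proof}

\subsection*{Proof of the main theorem}

It remains to take a maximal tight object.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We claim that there is a tight object $X$ such that
\begin{equation}\label{eq:max}
\text{every morphism in $\E$ from $X$ to a tight object is invertible.}
\end{equation}
Suppose not. Then each tight object has a non-surjective morphism to a
tight object. Take $\mu$ from Lemma~\ref{le:bound}, and let $\nu$ be a
larger cardinal. Build a chain $(X_i)_{i\le\nu}$ of tight objects in
which no $X_i\to X_{i+1}$ is surjective. Here $X_0$ is obtained by
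applying Lemma~\ref{le:tight} to $0$, and at a limit ordinal we apply
that lemma to the colimit of the preceding terms. All maps in the chain
are injective, because their domains are tight. So the images of the
$X_i$ in $X_\nu$ increase strictly, and $|X_\nu|\ge\nu>\mu$. This
contradiction proves the claim.

Let $X$ be such an object and put $\alpha=\alpha_X$. Applying
\eqref{eq:max} to the endomorphisms of $X$ in $\E$ gives (2).

A morphism $\alpha'\colon X'\to Y$ in $\A$ with
$\Image\Hom_\A(\C,\alpha')\subseteq H$ is the same thing as an object of
$\E$. Lemma~\ref{le:tight} provides a morphism
$(\phi,\phi')\colon X\oplus X'\to Z$ in $\E$ with $Z$ tight. Then $\phi$
is invertible by \eqref{eq:max}, and $\alpha'=\alpha\phi^{-1}\phi'$.
Since $H$ is a submodule, this applies in particular to each
$\alpha'\colon C\to Y$ in $H(C)$, for $C\in\C$. Hence
$H\subseteq\Image\Hom_\A(\C,\alpha)$, and the reverse inclusion holds
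because $X\in\E$. This proves (1).

Finally, if $\alpha'$ also satisfies (1) and (2), then
$\alpha'=\alpha\psi$ and $\alpha=\alpha'\psi'$ for some $\psi,\psi'$.
Both $\psi\psi'$ and $\psi'\psi$ are invertible by (2), so $\psi$ is an
isomorphism.
\end{proof}

\section{Flat covers}

Nothing in this section is needed for the proof above.

\subsection*{Existence of flat covers}

A morphism $X\to Y$ with $X$ flat is a \emph{flat precover} if all
morphisms from flat modules to $Y$ factor through it. A right minimal
flat precover is a \emph{flat cover}.

\begin{corollary}[{Bican--El Bashir--Enochs \cite{BEE2001}}]
Every module $Y$ over a small additive category, and in particular every
module over a ring, has a flat cover.
\end{corollary}

\begin{proof}
The arguments about $\E$ do not use that $Y$ is flat. Apply them with
$\C=\varnothing$. For a ring, let $\B$ be a skeleton of its finitely
generated projective modules.
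\end{proof}

\begin{remark}
Flatness entered these arguments only through the closure properties of
$\E$. They therefore give covers for any class of modules closed under
direct sums, filtered colimits, and quotients by pure submodules. For
this result see \cite{HJ2008,CPT2010}.
\end{remark}

Conversely, the statement of Theorem~\ref{th:main} already contains the
flat cover theorem for rings.

\begin{example}\label{ex:converse}
Let $M$ be a right module over a ring $\Lambda$, and put
\[\Gamma=\begin{pmatrix}\bbZ&M\\0&\Lambda\end{pmatrix},\qquad
Y=\begin{pmatrix}\bbZ&M\\0&0\end{pmatrix},\qquad
H=\begin{pmatrix}0&M\\0&0\end{pmatrix}.\]
The ideal $Y$ is a direct summand of the right module $\Gamma$. Hence
$Y$ and $\Gamma/Y=\Lambda$ are projective right $\Gamma$-modules, and
flat $\Lambda$-modules are flat over $\Gamma$. Apply
Theorem~\ref{th:main} to the category of flat $\Gamma$-modules, with
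$\C=\{\Gamma\}$. This gives a flat cover $\pi\colon X\to H\cong M$ over
$\Gamma$. It factors through the surjection
$q\colon X\to X\otimes_\Gamma\Lambda$, whose target is flat over
$\Lambda$ and so over $\Gamma$. Thus $\pi=\pi\psi q$ for some $\psi$,
and minimality forces $q$ to be injective. So $X$ is a flat
$\Lambda$-module, and $\pi$ is a flat cover of $M$ over $\Lambda$.
\end{example}

\subsection*{Comparison with earlier proofs}

The paper \cite{BEE2001} constructs flat precovers in two ways. Enochs
filters each flat module by small flat modules, and then applies Eklof's
lemma, the transfinite construction of \cite{ET2001}, and Salce's lemma
on cotorsion pairs. For variants see \cite{Ro2002,Co2024}. Bican and El
Bashir show that a submodule of small index in a sufficiently large
module contains a non-zero pure submodule of that module. Their proof
builds a transfinite sequence of partitions; see \cite{Sc2011} for a
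detailed account and \cite{EB2006} for a generalisation. In both cases
one still has to pass from a precover to a cover, as in \cite{En1981}
or \cite[\S2.2]{Xu1996}.

The chains in Lemma~\ref{le:tight} and in the proof of
Theorem~\ref{th:main} are adapted from this last step, and
Lemma~\ref{le:pure} is the usual starting point for Enochs's filtration.
So these parts are shared with the earlier proofs. The saving is that
Lemmas~\ref{le:local} and~\ref{le:bound} replace the entire construction
of a precover. They involve no $\operatorname{Ext}$ groups, no
filtrations, and no transfinite recursion.

Three further ideas have precedents. Bounding the size of objects that
cannot be reduced any further is the strategy of Bican and El Bashir,
who also exploit differences of maps that agree in a quotient. Theirs is
the closest earlier proof. Tight objects are analogues of the
existentially closed models of positive logic \cite{BP2007}, and
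\eqref{eq:max} parallels the universal model of a bounded theory; see
\cite{Hr2019} and \cite[\S2]{Se2022}. Finally, Szegedy \cite{Sz2004}
attaches a character to each coset in a covering of the non-zero
elements of a finite abelian group. Lemma~\ref{le:bound} makes the same
choice for an infinite covering.

\end{document}
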